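\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Stable determination by finitely many measurements]{Stable determination of a general penetrable scatterer by finitely many far-field measurements}
\author{Claude}
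\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of a homogeneous penetrable scatterer in $\R^d$, $d\ge2$, from far-field patterns at one wavenumber. We prove that finitely many incident plane waves determine its shape and both of its material constants, with logarithmic stability. The scatterer can be any finite union of $C^{1,\alpha}$ bodies with connected exterior. No corner, convexity, smallness or finite-dimensional parametrisation is assumed. The number of waves depends only on the wavenumber and on a-priori bounds, and in the plane their directions are arbitrary. We also obtain uniqueness for families of non-smooth scatterers with no jump in the leading coefficient, local uniqueness from a single measurement in that case, and the determination of a conductivity inclusion by finitely many boundary measurements.
\end{abstract}

\maketitle

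\section{Introduction}

\subsection{Mathematical setup and physical background}

Fix $d\ge2$ and $k>0$. An incident field is a solution $v$ of $\Delta v+k^2v=0$. The main examples are the plane waves $e_\theta(x)=e^{\ii k\theta\cdot x}$, $\theta\in\Sp$. A scatterer is a triple $S=(D;\gamma,q)$, where $\gamma,q>0$ are constants and $D$ is a bounded open set with Lipschitz boundary and connected exterior $\R^d\setminus\overline D$. Put
\[
\sigma=1+(\gamma-1)\chi_D,\qquad n=1+(q-1)\chi_D .
\]
The total field $u=u[v]\in H^1_{loc}(\R^d)$ solves
\begin{equation}\label{scat}
\begin{cases}
\dv(\sigma\nabla u)+k^2nu=0&\text{in }\R^d,\\
r^{(d-1)/2}(\p_r-\ii k)(u-v)\to0&\text{as }r=|x|\to\infty .
\end{cases}
\end{equation}
A function satisfying the condition imposed on $u-v$ is called radiating. The far-field pattern $u_\infty$ is defined by
\[
u(x)-v(x)=e^{\ii k|x|}|x|^{(1-d)/2}\big(u_\infty(x/|x|)+O(|x|^{-1})\big),
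\]
and we write $u_\infty(\cdot\,;\theta)$ when $v=e_\theta$.

For $d=2$, \eqref{scat} governs both transverse polarisations of an electromagnetic wave meeting a cylinder of cross section $D$. For $d=3$ it governs sound waves meeting a fluid body. An experiment can use only finitely many incident waves, so the inverse problem of interest is
\begin{equation}\label{ip}
\{u_\infty(\cdot\,;\theta):\theta\in\Theta\}\ \longrightarrow\ (D;\gamma,q),\qquad\Theta\subset\Sp\text{ finite}.
\end{equation}

\subsection{Summary of main results and connection to existing studies}

Our main result is the following. Its complete form is Theorem \ref{main}. The Hausdorff distance is denoted by $\dH$.

\begin{theorem}\label{intro}
Fix $k$, a-priori bounds for the size and the $C^{1,\alpha}$ regularity of the scatterers, and a compact range of $(\gamma,q)$ on which $\gamma\ne1$. There are a finite set $\Theta\subset\Sp$ and constants $C,\lambda>0$ such that, for any two such scatterers and $0<\e<1/2$, the bound
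\[
\max_{\theta\in\Theta}\|u_\infty(\cdot\,;\theta)-u'_\infty(\cdot\,;\theta)\|_{L^2(\Sp)}\le\e
\]
implies
\[
\dH(\p D,\p D')+|\gamma-\gamma'|+|q-q'|\le C|\ln\e|^{-\lambda}.
\]
In particular \eqref{ip} has at most one solution. Every sufficiently fine net in $\Sp$ can serve as $\Theta$. For $d=2$ there is $N$ such that any $N$ distinct directions can serve.
\end{theorem}

For sound-soft obstacles, Colton and Sleeman \cite{CS} showed in 1983 that finitely many plane waves suffice once the size is bounded. Their proof counts Dirichlet eigenvalues and does not apply to penetrable scatterers. For these, uniqueness for general shapes is due to Isakov \cite{I88,I90}, see also \cite{KK}, and logarithmic stability to Alessandrini and Di Cristo \cite{AD,DC}. All of these works use infinitely many measurements. A logarithmic modulus is the expected one even then \cite{DR}. Potthast \cite{P} recovers impenetrable obstacles from finitely many waves up to a prescribed error, with a number of waves that depends on the error.

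The exact results with finitely many measurements that we know of restrict the geometry. One group concerns polygons and polyhedra \cite{FI,BL,CX,LT,T}. Our starting point is the paper of Liu and Tsou \cite{LT}. It gives a double logarithmic estimate for convex polygons in the system \eqref{scat} from one far-field pattern, allows a variable $q$, and assumes that the corner singularities do not degenerate. A second group treats finite-dimensional families of unknowns \cite{B,AS,Ca}. For the planar conductivity equation there are also results for nowhere analytic boundaries \cite{AI} and local results \cite{AIP}. Randomly chosen measurements are studied in \cite{APSS,Ran}. Theorem \ref{intro} is deterministic and global, and one set of directions works for a whole infinite-dimensional class that contains analytic and non-analytic shapes. To our knowledge it is the first result of this kind for penetrable scatterers.

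The proof is by contradiction. Suppose that two scatterers at distance $t>0$ agree on more and more directions. Uniqueness with all directions forces $t\to0$, and injectivity of the linearised problem then forces $(\chi_D-\chi_{D'})/t$ to tend weakly to zero. In a finite-dimensional family this is already a contradiction, and this is the scheme of \cite{B,AS}. In our class it is not, because one boundary can oscillate rapidly around the other.

The new step excludes such oscillations. At a point where the two boundaries are farthest apart, we combine the measurements into a field whose gradient is normal to the boundary. The difference of the two total fields then changes across the gap by a multiple of its signed width, while the two fluxes almost agree. Testing with a point source turns this jump into a Poisson integral of the width, which cannot be small. The jump thus takes over the role that the corner singularity plays in \cite{LT}.

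The result has limits. The number of waves comes from a compactness argument, so it is not explicit, and it depends on the a-priori bounds. We do not prove global uniqueness from one wave, and for $\gamma\ne1$ we do not treat boundaries that are only Lipschitz.

Section \ref{s2} introduces the admissible classes, states the main theorem and collects facts on the direct problem. Section \ref{s3} carries smallness from the far field to the vicinity of the scatterers. Section \ref{s4} contains the local analysis and the proof of the theorem. Section \ref{s5} treats non-smooth scatterers, a single measurement, and the conductivity problem.

\section{Geometrical setup and statement of the main results}\label{s2}

\subsection{Admissibility assumptions}

Fix $R,r_0>0$, $M>1$ and $\alpha\in(0,1)$. We write $x=(x',x_d)$.

\begin{definition}\label{reg}
Let $\KK$ be a family of nonempty open sets $D\subset B_R$ with connected exteriors, equipped with the metric $\dH(\p D,\p D')$. We call $\KK$ \emph{regular} if it is compact and has common charts, in the following sense. For $D\in\KK$ and $x_0\in\p D$ there are Cartesian coordinates and a cylinder $Q\ni x_0$ in which every $D'\in\KK$ near $D$ is a subgraph $\{x_d<f_{D'}(x')\}$. These graphs are uniformly Lipschitz and stay away from the top and bottom of $Q$.
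\end{definition}

In a regular family, $D'\to D$ implies that the graphs converge locally uniformly, and that $D'$ and $D$ eventually coincide outside any neighbourhood of $\p D$. By compactness, $|D\triangle D'|\le C\dH(\p D,\p D')$.

Let $\KK_\alpha$ consist of all nonempty open sets $D\subset B_R$ with connected exterior such that, in suitable coordinates centred at any boundary point,
\[
D\cap B_{r_0}=\{x_d<f(x')\}\cap B_{r_0},\qquad f(0)=0,\quad\nabla f(0)=0,\quad\|f\|_{C^{1,\alpha}}\le M .
\]
By the Arzel\`a--Ascoli theorem $\KK_\alpha$ is regular. In its common charts the graphs are bounded in $C^{1,\alpha}$ and converge in $C^1$. Two other regular families are the convex domains in $B_R$ of inradius at least $r_0$, and the domains in $B_R$ that are star-shaped with respect to a fixed ball.

\begin{definition}
Let $\gamma,q\in[M^{-1},M]$. The scatterer $(D;\gamma,q)$ belongs to $\DD$ if $D\in\KK_\alpha$ and $|\gamma-1|\ge M^{-1}$. Given a regular family $\KK$, it belongs to $\DD_0$ if $D\in\KK$, $\gamma=1$ and $|q-1|\ge M^{-1}$.
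\end{definition}

Both classes are compact. For two scatterers $S_1,S_2$ in the same class we put
\[
t=\begin{cases}\dH(\p D_1,\p D_2)+|\gamma_1-\gamma_2|+|q_1-q_2|&\text{in }\DD,\\
|D_1\triangle D_2|+|q_1-q_2|&\text{in }\DD_0.\end{cases}
\]
Then $t=0$ only if $S_1=S_2$, and $\|\sigma_1-\sigma_2\|_{L^1}+\|n_1-n_2\|_{L^1}\le Ct$. Unless stated otherwise, constants $c,C>0$ depend only on $d$, $k$ and the class.

Write $\|v\|=\|v\|_{L^2(B_{4R})}$. For finite $\Theta\subset\Sp$ let $V_\Theta=\operatorname{span}\{e_\theta:\theta\in\Theta\}$, and measure the quality of $\Theta$ by
\[
\eta(\Theta)=\sup_{\theta\in\Sp}\ \inf_{v\in V_\Theta}\|e_\theta-v\| .
\]

\begin{lemma}\label{eta}
We have $\eta(\Theta)\le C\sup_\theta\dist(\theta,\Theta)$. If $d=2$, then $\eta(\Theta)\to0$ as $\#\Theta\to\infty$, wherever the directions lie.
\end{lemma}

\begin{proof}
The first claim holds because $\theta\mapsto e_\theta$ is Lipschitz. By duality, $\eta(\Theta)$ is the supremum of $\|\phi\|_\infty$ over the functions $\phi(\theta)=\int_{B_{4R}}fe_\theta$ with $\|f\|\le1$ that vanish on $\Theta$. For $d=2$ they form a normal family of entire periodic functions of the polar angle. By Hurwitz's theorem, a sequence whose number of zeros in $[0,2\pi]$ tends to infinity can only have the limit $0$.
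\end{proof}

\begin{theorem}\label{main}
There are $\eta_0,\lambda>0$, depending only on $d,k,R,r_0,M,\alpha$, with the following property. For every finite $\Theta$ with $\eta(\Theta)\le\eta_0$ there is $C_\Theta$ such that, if $S_1,S_2\in\DD$, $0<\e<1/2$ and
\[
\|u_{1,\infty}(\cdot\,;\theta)-u_{2,\infty}(\cdot\,;\theta)\|_{L^2(\Sp)}\le\e\qquad\text{for all }\theta\in\Theta,
\]
then $t\le C_\Theta|\ln\e|^{-\lambda}$.
\end{theorem}

Theorem \ref{intro} follows from this theorem and Lemma \ref{eta}.

\subsection{The direct problem}

This subsection applies to both classes; for $\DD_0$ take $\alpha=1/2$. Put $\beta=\alpha/(2d)$. For $F,f$ supported in $B_{3R}$, the equation
\begin{equation}\label{src}
\dv(\sigma\nabla z)+k^2nz=\dv F+f
\end{equation}
has a unique radiating solution, and $\|z\|_{H^1(B_{4R})}\le C(\|F\|_{L^2}+\|f\|_{L^2})$. This follows from Rellich's lemma, unique continuation and the Fredholm alternative \cite{CK}. The constant is uniform in the class. Otherwise normalised solutions would converge strongly in $L^2$ to a nonzero radiating solution of the homogeneous equation for a limiting scatterer. The same argument shows that solutions depend continuously on $S$.

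We use the piecewise Schauder estimate
\begin{equation}\label{sch}
\|z\|_{1,\beta}:=\|z\|_{C^{1,\beta}(\overline D)}+\|z\|_{C^{1,\beta}(\overline{B_{3R}}\setminus D)}\le C\big(\|F\|_{C^\beta}+\|f\|_{L^\infty}\big).
\end{equation}
For $\DD$ it follows from \cite[Theorem 1.1]{LV}, which gives piecewise $C^{1,\beta}$ bounds across $C^{1,\alpha}$ interfaces when $\beta<\alpha/(d(1+\alpha))$. For $\DD_0$ it is the classical estimate for the Laplacian, and holds across $\p D$. With superscripts $-$ and $+$ for interior and exterior limits, and $\nu$ the outer normal,
\begin{equation}\label{tc}
\nabla z^+=\nabla z^-+(\gamma-1)(\p_\nu z^-)\nu\qquad\text{on }\p D .
\end{equation}
If $S_j\to S$ and $\|z_j\|_{1,\beta}\le C$, then a subsequence converges \emph{piecewise in $C^1$}. This means that the functions converge uniformly and that the one-sided gradients converge along convergent sequences of points. Relation \eqref{tc} passes to the limit.

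The scattered field $u^s[v]=u[v]-v$ solves \eqref{src} with $F=(1-\sigma)\nabla v$ and $f=k^2(1-n)v$. So it is defined for every incident field given near $\overline D$. If $\zeta$ is a cut-off equal to $1$ near $\overline D$, then $\zeta v+u^s$ solves \eqref{src} with source $[\Delta,\zeta]v$. Hence $v\mapsto u[v]|_{\overline D}$ is continuous from locally uniform convergence near $\overline D$ to $C^1(\overline D)$, and $\|u[v]\|_{1,\beta}\le C\|v\|$ for entire $v$.

For two scatterers put $w=w[v]=u_1[v]-u_2[v]$ and
\[
\EE(u,z)=\int_{\R^d}\big[(\sigma_1-\sigma_2)\nabla u\cdot\nabla z-k^2(n_1-n_2)uz\big]\,dx .
\]
Let $z_2$ be the radiating solution of \eqref{src} for $S_2$ with $F=0$. Green's formula gives, with a constant $c_{d,k}\ne0$,
\begin{equation}\label{id}
\int w f\,dx=\EE(u_1[v],z_2),\qquad w_\infty[v](\hat x)=c_{d,k}\,\EE\big(u_1[v],u_2[e_{-\hat x}]\big).
\end{equation}
In particular $\|w_\infty[v]\|_{L^2}\le Ct\|v\|$. The full and the available discrepancies are
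\[
E=\sup_{\theta\in\Sp}\|w_\infty[e_\theta]\|_{L^2},\qquad
\e_\Theta=\sup\big\{\|w_\infty[v]\|_{L^2}:v\in V_\Theta,\ \|v\|\le1\big\}.
\]
Splitting $e_\theta$ into its orthogonal projection on $V_\Theta$ and a remainder, we get
\begin{equation}\label{interp}
E\le C\big(\eta(\Theta)\,t+\e_\Theta\big).
\end{equation}
The factor $t$ in this bound is essential.

We also use Runge's theorem: if $K$ is compact with connected complement, every incident field given near $K$ is a uniform limit, near $K$, of finite sums of plane waves. Put $\kappa=k\sqrt{q/\gamma}$, and let $\Phi_\kappa$ be the outgoing fundamental solution of $-\Delta-\kappa^2$.

\begin{lemma}\label{dense}
If $\Delta U+\kappa^2U=0$ near $\overline D$, there are finite sums $v_j$ of plane waves with $u[v_j]\to U$ in $C^1(\overline D)$.
\end{lemma}

\begin{proof}
Write $\varrho=\dist(\cdot,\p D)$. For the class $\DD$, Whitney's extension theorem \cite[Chapter VI]{St} gives $Z\in C^{1,\alpha}_c(B_{2R})$ with
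\[
Z=0\ \text{ and }\ \nabla Z=(\gamma-1)(\p_\nu U)\nu\ \text{ on }\p D,\qquad|\nabla^2Z|\le C\varrho^{\alpha-1}.
\]
For $\DD_0$ take $Z=0$. Let $\widetilde U=U$ in $D$ and $\widetilde U=\zeta U+Z$ outside, with $\zeta$ a cut-off equal to $1$ near $\overline D$. Then $\widetilde U$ has compact support and satisfies \eqref{tc}. So it solves \eqref{src} with a source $g$ that vanishes in $D$ and satisfies $|g|\le C\varrho^{\alpha-1}$. Here $C$ depends on $U$.

Let $g_s=g\chi_{\{\varrho<s\}}$. The radiating solution with source $g-g_s$ is the total field $u[v_s]$ of $v_s=-\Phi_k*(g-g_s)$, which is an incident field near $\overline D$. The difference $\widetilde U-u[v_s]$ is the radiating solution with source $g_s$. On every ball of radius $r$ we have $\int|g_s|\le Cs^{\alpha/2}r^{d-1+\alpha/2}$. Hence the gradient of the Newtonian potential of $g_s$ is $O(s^{\alpha/2})$ in $C^\beta(B_{3R})$. After a cut-off, $g_s=\dv F_s+f_s$ with $\|F_s\|_{C^\beta}+\|f_s\|_\infty\to0$. By \eqref{sch}, $u[v_s]\to U$ in $C^1(\overline D)$. Runge's theorem applied to $v_s$ completes the proof.
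\end{proof}

\section{Propagation of smallness}\label{s3}

For $S_1\ne S_2$ in $\DD$ define
\[
W_\Theta=\sup\big\{|w[v](y)|:\ v\in V_\Theta,\ \|v\|\le1,\ y\in B_{2R},\ \dist(y,D_1\cup D_2)\ge t\big\}.
\]
We estimate it by the method of \cite{BL,LT}. Only points at distance at least $t$ from the scatterers are needed, and these are reached by short chains of balls.

\begin{proposition}\label{prop}
There are $t_0,a,c,C>0$ such that, if $0<t\le t_0$ and $\e_\Theta\le\epsilon<1/2$, then
\[
W_\Theta\le C\exp\big(-c\,t^a\sqrt{|\ln\epsilon|}\big).
\]
\end{proposition}

\begin{proof}
Let $v\in V_\Theta$ with $\|v\|\le1$. Then $|w|\le C$, and $w$ is a radiating solution of the Helmholtz equation outside $D_1\cup D_2$. Expand it in spherical harmonics for $|x|\ge R$. Recall that $|H^{(1)}_\mu(s)|\asymp\Gamma(\mu)(2/s)^\mu$ for $\mu\ge1$, locally uniformly in $s>0$. Estimate the degrees up to $L$ by the far field, and the others by the values on $\p B_R$. This gives
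\[
\|w\|_{L^2(B_{3R}\setminus B_{2R})}\le C\big(\epsilon\,(CL)^L+2^{-L}\big).
\]
With $L=\lceil\sqrt{|\ln\epsilon|}\,\rceil$ and interior estimates, $|w|\le m:=\exp(-c\sqrt{|\ln\epsilon|})$, up to a constant factor, on compact subsets of this shell.

The three-spheres inequality (see \cite{ARRV}) provides $\tau\in(0,1)$ such that solutions of the Helmholtz equation satisfy, on concentric balls with $r$ small,
\[
\sup_{B_{2r}}|w|\le C\big(\sup_{B_r}|w|\big)^\tau\big(\sup_{B_{4r}}|w|\big)^{1-\tau}.
\]
Thus $|w(y)|\le Cm^{\tau^\ell}$ if $y$ is joined to the shell by a chain of $\ell$ such balls outside $D_1\cup D_2$.

Cover $\KK_\alpha$ by finitely many small neighbourhoods, and take $t_0$ so small that $D_1$ and $D_2$ lie in the same one. Let $\dist(y,D_1\cup D_2)\ge t$. If $y$ is near the boundaries, it lies above both graphs in a common chart. Then $y+se_d$ has distance at least $c(t+s)$ from $D_1\cup D_2$ for $0\le s\le s_0$, with $s_0$ fixed. This segment is covered by $C(1+|\ln t|)$ balls with geometrically increasing radii. Points at a fixed distance from the scatterers are joined to the shell by a bounded number of balls, because the exteriors are connected and the cover is finite. So $\ell\le C(1+|\ln t|)$, and $\tau^\ell\ge ct^a$.
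\end{proof}

\section{Local analysis and proof of the stability result}\label{s4}

\subsection{Consequences of using all directions}

The first lemma is Isakov's uniqueness theorem \cite{I90}. We include a proof at the regularity that we need.

\begin{lemma}\label{uniq}
In either class, $E=0$ implies $S_1=S_2$.
\end{lemma}

\begin{proof}
For $\DD_0$ we use the theorem that a bounded, compactly supported real potential is determined by its far-field pattern at one energy; see \cite{Na} for $d\ge3$ and \cite{BIY} for $d=2$.

Consider $\DD$, and let $\mathcal G$ be the unbounded component of $\R^d\setminus(\overline{D_1}\cup\overline{D_2})$. By Rellich's lemma and Runge's theorem, $u_1^s[v]=u_2^s[v]$ in $\mathcal G$ whenever $v=\Phi_k(\cdot-y)$ with $y\in\mathcal G$.

Suppose $D_1\ne D_2$. As both exteriors are connected, $\p\mathcal G\not\subset\p D_1\cap\p D_2$. After exchanging indices, some $x_0\in\p D_1$ has a neighbourhood $O$ with $\overline O\cap\overline{D_2}=\emptyset$ and $O\setminus\overline{D_1}\subset\mathcal G$. Take $y_j\to x_0$ in $\mathcal G$ and $v_j=c_j\Phi_k(\cdot-y_j)$ with $\|v_j\|_{H^1(D_1)}=1$. Then $c_j\to0$. So $v_j\to0$ smoothly away from $x_0$ and weakly in $H^1(D_1)$, and $s_j=u_1^s[v_j]\to0$ weakly in $H^1_{loc}$.

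Away from $x_0$, Caccioppoli's inequality makes this convergence strong. In $O\setminus\overline{D_1}$ it is strong because $s_j=u_2^s[v_j]$ there. So the traces of $s_j$ tend to $0$ in $H^{1/2}(\p D_1)$. Since $\Delta s_j\to0$ in $L^2(D_1)$, also $s_j\to0$ in $H^1(D_1)$. Testing the equation of $s_j$ with a bounded $H^1$ extension of $\overline{v_j}|_{D_1}$ gives $(\gamma_1-1)\int_{D_1}|\nabla v_j|^2\to0$. This contradicts the normalisation. Hence $D_1=D_2=D$.

For real $\xi\ne0$ choose $\xi_1,\xi_2\in\mathbb C^d$ with $\xi_1+\xi_2=\xi$ and $\xi_l\cdot\xi_l=\kappa_l^2$. For $U_l=e^{\ii\xi_l\cdot x}$ and constants $a_1,a_2$,
\begin{equation}\label{exp}
\int_D\big(a_1\nabla U_1\cdot\nabla U_2-k^2a_2U_1U_2\big)
=\Big(\frac{a_1}2\big(\kappa_1^2+\kappa_2^2-|\xi|^2\big)-k^2a_2\Big)\int_De^{\ii\xi\cdot x}.
\end{equation}
By \eqref{id} and Lemma \ref{dense} this vanishes for $a_1=\gamma_1-\gamma_2$ and $a_2=q_1-q_2$. The last integral is nonzero for small $\xi$, so $a_1=a_2=0$.
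\end{proof}

From now on we consider sequences of pairs $S_1\ne S_2$. We suppress the index of the sequence and pass to subsequences freely.

\begin{lemma}\label{lin}
In either class, suppose that $E=o(t)$. Then $S_1$ and $S_2$ have a common limit $S$, and
\[
|\gamma_1-\gamma_2|+|q_1-q_2|=o(t),\qquad\sup_{\|v\|\le1}\|w[v]\|_{L^1(B_{2R})}=o(t).
\]
\end{lemma}

\begin{proof}
Since $t$ is bounded, $E\to0$, and the two limits coincide by Lemma \ref{uniq}. We may assume that
\[
(\gamma_1-\gamma_2)/t\to\dot\gamma,\qquad(q_1-q_2)/t\to\dot q,\qquad(\chi_{D_1}-\chi_{D_2})/t\rightharpoonup\mu,
\]
where $\mu$ is a measure on $\p D$. Let $u_1\to u$ and $z_2\to z$ piecewise in $C^1$, where $u_1$ and $z_2$ satisfy \eqref{tc} for $S_1$ and $S_2$. On $D_1\setminus D_2$ the form $\EE$ pairs an interior gradient with an exterior one, and on $D_2\setminus D_1$ the roles are reversed. By \eqref{tc}, both pairings have the limit
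\[
\nabla u^-\cdot\nabla z^+=\nabla u^+\cdot\nabla z^-=\nabla_Tu\cdot\nabla_Tz+\gamma\,\p_\nu u^-\p_\nu z^-,
\]
where $\nabla_T$ is the tangential gradient. Therefore $\EE(u_1,z_2)/t$ converges to
\begin{equation}\label{L}
\LL(u,z)=\int_{\p D}\big[(\gamma-1)\nabla u^-\cdot\nabla z^+-k^2(q-1)uz\big]d\mu+\int_D\big[\dot\gamma\,\nabla u\cdot\nabla z-k^2\dot q\,uz\big]dx .
\end{equation}
For $\DD_0$ the gradient terms are absent. By \eqref{id} and $E=o(t)$, $\LL$ vanishes on the total fields of plane waves. By Lemma \ref{dense} it vanishes on all solutions of $\Delta U+\kappa^2U=0$ given near $\overline D$. We claim that $\mu=0$ and $\dot\gamma=\dot q=0$.

For $\DD_0$, the exponentials in \eqref{exp} show that the measure $(q-1)\mu+\dot q\chi_D\,dx$ has zero Fourier transform. As $\mu$ is singular, the claim follows.

For $\DD$, the set $D_1\triangle D_2$ meets a small ball of radius $r$ in volume at most $Ctr^{d-1}$. So $\mu=h_*\,dS$ with $h_*$ bounded. Let $x_0$ be a Lebesgue point of $h_*$, and take $U=\Phi_\kappa(\cdot-x_0-r\nu(x_0))$. Near $x_0$ on $\p D$,
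\[
r^{d-1}\big(|\nabla_TU|^2+\gamma|\p_\nu U|^2\big)\asymp r^{d-1}(r+|x-x_0|)^{2-2d}.
\]
This kernel is an approximate identity whose mass is bounded above and below. The other terms of $r^{d-1}\LL(U,\overline U)$ tend to $0$ with $r$. Hence $h_*(x_0)=0$, so $\mu=0$. Now \eqref{exp} gives $\dot\gamma=\dot q=0$.

Thus $\LL\equiv0$. Take any sequence of incident fields with $\|v\|\le1$, and use the first identity in \eqref{id} with $f=\chi_{B_{2R}}\overline{\sgn w}$. By \eqref{sch}, $u_1$ and $z_2$ converge piecewise in $C^1$ along a subsequence. So $\|w\|_{L^1(B_{2R})}/t\to0$.
\end{proof}

\subsection{Local analysis near a point of maximal distance}

The next proposition is the main step. It says that two scatterers which are hard to distinguish in the far field are close, and that their fields then differ by a fixed multiple of their distance somewhere outside.

\begin{proposition}\label{key}
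For each $t_0>0$ there is $c_0>0$ with the following property. If $S_1\ne S_2$ in $\DD$, $\eta(\Theta)\le c_0$ and $\e_\Theta\le c_0t$, then $t\le t_0$ and $W_\Theta\ge c_0t$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of pairs and of sets $\Theta$ with $\eta(\Theta)\to0$ and $\e_\Theta=o(t)$, along which either $t>t_0$ or $W_\Theta=o(t)$. By \eqref{interp}, $E=o(t)$, so Lemma \ref{lin} applies. In particular $t\to0$, and hence
\begin{equation}\label{Wsmall}
W_\Theta=o(t).
\end{equation}
Moreover $\dH(\p D_1,\p D_2)=t-o(t)$. After exchanging indices there are points $x_0\in\p D_1$ with $\dist(x_0,\p D_2)\ge t/2$. They converge to some $x_*\in\p D$.

\smallskip
\emph{Step 1. The incident field and the coordinates.}
The gradients at $x_*$ of the functions $e^{\ii\kappa\theta\cdot x}$ span $\mathbb C^d$. By Lemma \ref{dense} there are finite sums of plane waves $v^1,\dots,v^d$ such that the vectors $\nabla u[v^l]^-(x_*)$ form a basis. Since $\eta(\Theta)\to0$, the projections of the $v^l$ on $V_\Theta$ converge to $v^l$. A bounded linear combination of these projections gives $v\in V_\Theta$ with
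\[
\|v\|\le C,\qquad\nabla u_1^-(x_0)=\nu(x_0),
\]
where $u_i=u_i[v]$. In the rest of the proof, constants may depend on $v^1,\dots,v^d$ but not on the index of the sequence.

Choose coordinates with $x_0=0$ and $\nu(x_0)=e_d$. In a small fixed cylinder $Q\subset B_{2R}$, which we shrink when necessary, $D_i=\{x_d<f_i(x')\}$. The $f_i$ are bounded in $C^{1,\alpha}$, have slope at most $1$, and $f_1(0)=0$, $\nabla f_1(0)=0$. Put $h=f_1-f_2$ and $b=\beta/2$. Then
\begin{equation}\label{h}
|h|\le Ct,\qquad|h(0)|\ge t/2,\qquad|\nabla h|\le Ct^b,
\end{equation}
the last bound by interpolation. Let $f_+=\max(f_1,f_2)$ and $f_-=\min(f_1,f_2)$. The two graphs split $Q$ into
\[
G=\{x_d>f_+\},\qquad A=\{f_-<x_d<f_+\},\qquad I=\{x_d<f_-\}.
\]
Write $\omega(x')=|x'|^\beta+t^b$. Then $|\nabla f_\pm|\le C\omega$.

\smallskip
\emph{Step 2. The jump across $A$.}
The function $w$ is bounded in $C^{1,\beta}(\overline G)$. By \eqref{Wsmall}, $|w|=o(t)$ on $\{x_d\ge f_++2t\}$. On that set, interpolation at scale $t^{1/2}$ gives $|\nabla w|\le Ct^b$. By H\"older continuity this bound extends to $\overline G$. Integrating downwards over a distance $2t$, we obtain
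\begin{equation}\label{ext}
|w|=o(t)\quad\text{and}\quad|\nabla w|\le Ct^b\qquad\text{uniformly on }\overline G .
\end{equation}

By \eqref{tc}, $\nabla u_1^+(0)=\gamma_1e_d$. Since $\overline G$ contains a point within $Ct$ of the origin, \eqref{ext} gives $\nabla u_2^+=\gamma_1e_d+O(t^b)$ at the point $(0,f_2(0))$. The normal to $\p D_2$ there is $e_d+O(t^b)$, and $\gamma_2=\gamma_1+o(t)$. So \eqref{tc} gives $\nabla u_2^-=e_d+O(t^b)$ at that point. Consequently, at points of $A$ and for $i=1,2$,
\[
\nabla u_i=e_d+O(\omega)\ \text{ in }D_i,\qquad\nabla u_i=\gamma_1e_d+O(\omega)\ \text{ outside }D_i .
\]
This has two consequences. First, the fluxes nearly agree:
\begin{equation}\label{flux}
|\sigma_1\nabla u_1-\sigma_2\nabla u_2|\le C\omega\qquad\text{in }A .
\end{equation}
Second, $\p_dw=-(\gamma_1-1)\sgn h+O(\omega)$ in $A$. Integrating from $f_+$ down to $f_-$ and using \eqref{ext},
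\begin{equation}\label{jump}
w(x',f_-(x'))=(\gamma_1-1)h(x')+O(t\,\omega(x'))+o(t).
\end{equation}

\smallskip
\emph{Step 3. The test function.}
Fix a small $\rho>0$. Below, $C$ and $O(\cdot)$ are independent of $\rho$, while $o(\cdot)$ refers to the limit along the sequence with $\rho$ fixed. Let $\zeta_0\in C_c^\infty(-2,2)$ satisfy $0\le\zeta_0\le1$ and $\zeta_0=1$ on $[-1,1]$. Put
\[
r=t^{1-b/2},\qquad y=re_d,\qquad
\psi(x)=\zeta_0(|x'|/\rho)\,\zeta_0(x_d/\rho)\,\Phi_{\kappa_1}(x-y).
\]
Since $r\gg t$, we have $y\in G$. For small $|x|$,
\[
|\Phi_\kappa(x)|\le C|x|^{2-d}\big|\ln|x|\big|,\qquad\nabla\Phi_\kappa(x)=-\frac{x}{|\Sp|\,|x|^d}+O(|x|^{2-d}).
\]
Consider points with $|x'|<2\rho$ and $\min(0,f_-)\le x_d\le\max(0,f_+)$. They satisfy $|x_d|\le C(|x'|^{1+\alpha}+t)$. So eventually $|x_d|<\rho$ and $|x-y|\ge c(|x'|+r)$ at these points, and there
\begin{equation}\label{grad}
|\nabla\psi|\le C|\ln\rho|\,(|x'|+r)^{1-d}.
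\end{equation}
Also, since $t^b|\ln r|\to0$,
\begin{equation}\label{om}
\int_{|x'|<2\rho}\omega(x')(|x'|+r)^{1-d}dx'\le C\rho^\beta+o(1).
\end{equation}
Introduce the normal derivatives on the two graphs and half the Poisson kernel:
\[
N_\pm(x')=(\p_d\psi-\nabla f_\pm\cdot\nabla_{x'}\psi)(x',f_\pm(x')),\qquad
P_r(x')=\frac{r}{|\Sp|\,(|x'|^2+r^2)^{d/2}} .
\]
We have $\int_{\R^{d-1}}P_r=1/2$. By the mean value theorem, for $|x'|<2\rho$,
\[
\big|\p_d\psi(x',f_\pm)-\zeta_0(|x'|/\rho)P_r\big|\le C\frac{|x'|^{1+\alpha}+t}{(|x'|+r)^d}+C(|x'|+r)^{2-d}.
\]
The integral of the right side is at most $C(\rho^\alpha+t/r)$. The tangential term in $N_\pm$ is controlled by \eqref{grad} and \eqref{om}. Hence
\begin{equation}\label{poisson}
\big\|N_\pm-\zeta_0(|x'|/\rho)P_r\big\|_{L^1(\R^{d-1})}\le C\rho^{\beta/2}+o(1).
\end{equation}

\smallskip
\emph{Step 4. The integral identity.}
The function $\psi\in W^{1,1}$ has compact support in $Q$, and $u_1,u_2$ are Lipschitz. Subtracting their weak equations gives
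\[
J_G+J_A+J_I=0,\qquad J_X=\int_X\big[(\sigma_1\nabla u_1-\sigma_2\nabla u_2)\cdot\nabla\psi-k^2(n_1u_1-n_2u_2)\psi\big]dx .
\]

In $G$ we move both derivatives onto $\psi$:
\[
J_G=w(y)-\int w(x',f_+)N_+\,dx'-\int_{G\setminus\{y\}}w\,(\Delta+k^2)\psi\,dx .
\]
For fixed $\rho$, both $N_+$ and the pointwise function $(\Delta+k^2)\psi$ are bounded in $L^1$. So $J_G=o(t)$ by \eqref{ext}.

The vertical sections of $A$ have length at most $Ct$. Thus $\int_A|\psi|\le Ct\rho|\ln\rho|$, and \eqref{flux}, \eqref{grad} and \eqref{om} give
\[
|J_A|\le C\rho^{\beta/2}t+o(t).
\]

In $I$, replacing $(\gamma_2,q_2)$ by $(\gamma_1,q_1)$ costs $o(t)$, by Lemma \ref{lin}. Green's formula then gives
\[
J_I=\gamma_1\int w(x',f_-)N_-\,dx'-\gamma_1\int_Iw\,(\Delta+\kappa_1^2)\psi\,dx+o(t).
\]
In $I$ the function $(\Delta+\kappa_1^2)\psi$ is supported where the cut-off varies, so it is bounded for fixed $\rho$. The volume integral is therefore $o(t)$, by the $L^1$ estimate of Lemma \ref{lin}. Altogether,
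\[
\Big|\int w(x',f_-)N_-\,dx'\Big|\le C\rho^{\beta/2}t+o(t).
\]
Insert \eqref{jump} and \eqref{poisson}, and use $|h|\le Ct$. This yields
\begin{equation}\label{last}
|\gamma_1-1|\,\Big|\int h(x')\,\zeta_0(|x'|/\rho)P_r(x')\,dx'\Big|\le C\rho^{\beta/2}t+o(t).
\end{equation}

By \eqref{h}, $|h(rs)-h(0)|\le Ct\min(1,t^{b/2}|s|)$. After the substitution $x'=rs$, dominated convergence shows that the integral in \eqref{last} equals $h(0)/2+o(t)$. Divide by $t$ and pass to the limit. Since $|h(0)|\ge t/2$, we find
\[
\frac1{4M}\le C\rho^{\beta/2}.
\]
This is false for small $\rho$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $t_0$ from Proposition \ref{prop} and $c_0$ from Proposition \ref{key}, and put $\eta_0=c_0$. Since $V_\Theta$ is finite dimensional, $\e_\Theta\le\epsilon:=C'_\Theta\,\e$. As $t$ is bounded, we may assume that $\e$ is small, and of course that $t>0$.

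If $\e_\Theta>c_0t$, then $t\le\epsilon/c_0$. Otherwise the two propositions give
\[
c_0t\le W_\Theta\le C\exp\big(-c\,t^a\sqrt{|\ln\epsilon|}\big).
\]
Then either $t\le|\ln\epsilon|^{-1/(4a)}$, or this inequality gives $t\le C\exp(-c|\ln\epsilon|^{1/4})$. In every case $t\le C_\Theta|\ln\e|^{-\lambda}$ with $\lambda=1/(4a)$. \qed

\section{Implications to non-smooth scatterers and related problems}\label{s5}

When $\gamma=1$, Lipschitz regularity is enough for uniqueness. The next theorem applies, for example, to all convex bodies in $B_R$ of inradius at least $r_0$, with or without corners.

\begin{theorem}\label{rough}
For each class $\DD_0$ there is $\eta_0>0$ such that, if $\eta(\Theta)\le\eta_0$, the far-field patterns $u_\infty(\cdot\,;\theta)$, $\theta\in\Theta$, determine the scatterer in $\DD_0$.
\end{theorem}

The proof differentiates in the graph direction, an idea from Novikov's work on the inverse potential problem \cite{No}. It then uses Kato's inequality for measures, compare \cite{BP}: if $p$ is real and continuous and $\Delta p$ is a measure, then
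\begin{equation}\label{kato}
\Delta|p|\ge|\Delta p|\,\chi_{\{p=0\}}-|\Delta p|\,\chi_{\{p\ne0\}} .
\end{equation}
To see this, note that mollification gives $\Delta H(p)\ge H'(p)\Delta p$ for smooth convex $H$. Let $H$ tend to $|\cdot|$, once with $H'(0)=1$ and once with $H'(0)=-1$. The measure $\Delta|p|$ dominates both limits, and hence their maximum.

\begin{proof}[Proof of Theorem \ref{rough}]
Otherwise there is a sequence with $S_1\ne S_2$, $\eta(\Theta)\to0$ and $\e_\Theta=0$. By \eqref{interp}, Lemma \ref{lin} applies. Put $A=D_1\triangle D_2$. Since $|q_1-q_2|=o(t)$, the functions $\chi_A/t$ converge weakly to a probability measure $m$ on $\p D$. Fix $x_0\in\operatorname{supp}m$ and a common chart $Q$ at $x_0$. Define $h$ and $f_\pm$ as before.

By Lemma \ref{dense} we can choose $v\in V_\Theta$ with $\|v\|\le C$ and $\operatorname{Re}u_2[v]\ge1/2$ in $Q$, after shrinking $Q$. The coefficients are real, so $U_i=\operatorname{Re}u_i[v]$ solve the same equations as $u_i[v]$. Now write $w=U_1-U_2$. By Rellich's lemma, $w$ vanishes in the unbounded component of $\R^d\setminus(\overline{D_1}\cup\overline{D_2})$. This component eventually contains the part of $Q$ above $f_+$, because the exterior of $D$ is connected. We have
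\begin{equation}\label{weq}
-\Delta w=k^2\big[n_1w+(q_1-q_2)\chi_{D_1}U_2+(q_2-1)(\chi_{D_1}-\chi_{D_2})U_2\big].
\end{equation}
So $\|w\|_{L^1}=o(t)$ and $\|\Delta w\|_{L^1}\le Ct$. By interpolation, $p=\p_dw$ satisfies $\|p\|_{L^1}=o(t)$. Also $p$ is continuous and bounded, and it vanishes on the graph of $f_+$.

In $Q$ we have $\p_d\chi_{D_i}=-\mu_i$, where $\mu_i$ is the measure $dx'$ lifted to the graph of $f_i$. Differentiating \eqref{weq},
\[
\Delta p=k^2(q_2-1)U_2\,(\mu_1-\mu_2)+\mathcal R,\qquad|\mathcal R|(Q)\le Ct .
\]
For the term $w\mu_1$ in $\mathcal R$ we used $|w(x',f_1)|\le C|h(x')|$.

Put $g=k^2|q_2-1|U_2$, so that $g\ge c$ and $\|g\|_{C^1}\le C$. Let $\mu_\pm$ be the lifts of $\chi_{\{h\ne0\}}dx'$ to the graphs of $f_\pm$. Then $|\mu_1-\mu_2|=\mu_++\mu_-$ and $\mu_+-\mu_-=-\p_d\chi_A$. So \eqref{kato} gives $\Delta|p|\ge-g\,\p_d\chi_A-|\mathcal R|$. For $0\le\phi\in C_c^\infty(Q)$ it follows that
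\[
\int_Ag\,\p_d\phi\,dx\le Ct\|\phi\|_\infty+\int|p|\,\Delta\phi\,dx=Ct\|\phi\|_\infty+o(t).
\]

Fix $0\le\phi_0\in C_c^\infty(Q)$ with $\phi_0(x_0)>0$. For $K>1$ let $f^K$ be smooth and within $1/K$ of the graph function of $D$. Take
\[
\phi=\phi_0\,\big(2+\tanh(K(x_d-f^K(x')))\big).
\]
Eventually $|x_d-f^K|\le2/K$ on $A\cap\operatorname{supp}\phi_0$, so $\p_d\phi\ge cK\phi_0-C$ on $A$. Dividing by $t$ and passing to the limit, we get $K\int\phi_0\,dm\le C$ for every $K$. This contradicts $x_0\in\operatorname{supp}m$.
\end{proof}

That proof uses only one field near each boundary point. It therefore also gives a local result for a single measurement.

\begin{theorem}
Let $(D;1,q)\in\DD_0$, and let $v$ be an entire incident field whose total field $u$ has no zero on $\p D$. Suppose that $k^2q$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$. Then, for this $q$ and this $v$, the map $D'\mapsto u'_\infty$ is injective on a neighbourhood of $D$ in $\KK$.
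\end{theorem}

\begin{proof}
Suppose that $D_1\ne D_2$ tend to $D$ and have the same far-field pattern. By \eqref{id}, \eqref{L} and Lemma \ref{dense}, $\int_{\p D}uU\,d\mu=0$ for all solutions of $\Delta U+\kappa^2U=0$ given near $\overline D$.

These solutions are dense in $C(\p D)$. Indeed, the Dirichlet problem in $D$ with smooth data has a solution $U\in C(\overline D)$. Take a partition of unity $(\zeta_l)$ near $\overline D$, and translate each boundary piece $\zeta_lU$ slightly upwards in its chart. The sum of the pieces is uniformly close to $U$ on $\overline D$. Since $(\Delta+\kappa^2)(\zeta_lU)=2\dv(U\nabla\zeta_l)-U\Delta\zeta_l$, its Helmholtz residual near $\overline D$ is $\dv F+f$ with $F$ and $f$ uniformly small. A uniformly small volume potential removes this residual.

Hence $u\mu=0$, so $\mu=0$ and $\LL\equiv0$. As in Lemma \ref{lin}, $\|w\|_{L^1(B_{2R})}=o(t)$. The proof of Theorem \ref{rough} now applies, with $v$ multiplied by a constant so that $u(x_0)=1$.
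\end{proof}

Finally, Proposition \ref{key} does not rely on $k$ being positive. We record the consequence for the inclusion problem of \cite{I88,FI}.

\begin{theorem}
Let $g_1,g_2,\dots$ span a dense subspace of $H^{1/2}(\p B_{4R})$. There is $N$ such that every pair $(D,\gamma)$, with $D\in\KK_\alpha$, $\gamma\in[M^{-1},M]$ and $|\gamma-1|\ge M^{-1}$, is determined in this class by the Neumann data on $\p B_{4R}$ of the solutions of
\[
\dv(\sigma\nabla u)=0\ \text{ in }B_{4R},\qquad u=g_l\ \text{ on }\p B_{4R},\qquad l=1,\dots,N .
\]
\end{theorem}

\begin{proof}
We use Sections \ref{s2} and \ref{s4} with $k=\kappa=0$ and $q$ omitted. ``Radiating'' now means vanishing on $\p B_{4R}$, the space $V_\Theta$ becomes the span $V_j$ of the harmonic extensions of $g_1,\dots,g_j$, and $w_\infty$ becomes $\p_\nu w$. The second identity in \eqref{id} reads $\langle\p_\nu w[v],v'\rangle=\EE(u_1[v],u_2[v'])$. Uniqueness for the Cauchy problem replaces Rellich's lemma. The union $V=\bigcup_jV_j$ has the Runge property, so Lemmas \ref{dense} and \ref{uniq} hold with $V$ in place of the sums of plane waves.

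Suppose that for each $j$ two distinct inclusions have the same data on $V_j$. For fixed $v,v'\in V$, the form $\EE(u_1[v],u_2[v'])$ then vanishes for large $j$. This is all that the proof of Lemma \ref{lin} takes from the hypothesis $E=o(t)$, so its conclusions hold. By unique continuation, the left side of \eqref{Wsmall} is $0$ for large $j$. Steps 1--4 of Proposition \ref{key}, with linear functions in place of $e^{\ii\kappa\theta\cdot x}$, give a contradiction.
\end{proof}

\end{document}
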